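\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbb{E}_{\chi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}

\title{Asymptotics for the largest bias in prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Generalized Riemann Hypothesis and the Grand Simplicity Hypothesis, and let $\delta_{q;a_1,\dots,a_r}$ be the logarithmic density of those $x$ with $\pi(x;q,a_1)>\dots>\pi(x;q,a_r)$. Lamzouri proved that, for fixed $r\geq3$, the largest deviation of these densities from $1/r!$ has order $1/\log q$. We give asymptotic formulas, with exact constants, for $\log(r!\max\delta_{q;a_1,\dots,a_r})$ when $r\leq\phi(q)$ tends to infinity at any speed. For prime $q$ this quantity is asymptotic to $r\log\log R/\log q$ if $R=\min(r,\phi(q)/r)\to\infty$. If $r\sim\alpha\phi(q)$, it is asymptotic to $\Gamma(\alpha)r/\log q$, where $\Gamma(\alpha)$ is given explicitly by the distribution of $L'/L(1,\chi)$. This includes the race between all the reduced classes. We also treat composite moduli. In the range where $R$ is a power of $q$, and only there, a sparse set of moduli is excluded.
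\end{abstract}

\maketitle

\section{Introduction}

The study of prime number races goes back to Chebyshev, who noticed in 1853 that the class $3$ modulo $4$ usually holds more primes than the class $1$. The problem of Shanks and R\'enyi concerns any number of competitors. For $2\leq r\leq\phi(q)$, write $\mathcal A_r(q)$ for the set of $r$-tuples of distinct reduced classes modulo $q$. Given such a tuple, one asks how often
\begin{equation}\label{race}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r).
\end{equation}

Rubinstein and Sarnak \cite{RS} answered this under two hypotheses, which we assume throughout. The first is the Generalized Riemann Hypothesis (GRH). The second is the Grand Simplicity Hypothesis (GSH), which says that the non-negative ordinates of the non-trivial zeros of primitive Dirichlet $L$-functions are linearly independent over $\mathbb Q$. They proved that \eqref{race} holds on a set of positive logarithmic density $\delta_{q;a_1,\dots,a_r}$, and that
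$$\Delta_r(q):=\max_{(a_1,\dots,a_r)\in\mathcal A_r(q)}\Big|\delta_{q;a_1,\dots,a_r}-\frac1{r!}\Big|$$
tends to $0$ as $q\to\infty$ with $r$ fixed. The work of Fiorilli and Martin \cite{FiM} gives $\Delta_2(q)=q^{-1/2+o(1)}$. In contrast, Lamzouri \cite[Theorem A]{La1} found that
\begin{equation}\label{lam}
\Delta_r(q)\asymp_r\frac1{\log q}\qquad\text{for each fixed }r\geq3.
\end{equation}

Feuerverger and Martin \cite{FeM} had asked what happens when $r$ grows with $q$. Lamzouri \cite{La2} showed that $r!\Delta_r(q)\ll r^2/\log q$ for $r\leq\sqrt{\log q}$. Harper and Lamzouri \cite{HL} improved this to
$$r!\Delta_r(q)\ll\frac{r(\log r)^4}{\log q}\qquad\text{for }r\leq\frac{\log q}{(\log\log q)^4}.$$
In the other direction, Ford, Harper and Lamzouri \cite{FHL} proved that
$$\log\big(1+r!\Delta_r(q)\big)\gg\frac{\min(r,\phi(q)^{1/50})}{\log q}$$
for all large $r\leq\phi(q)$. We replace these bounds by asymptotic formulas. Here we state them for prime moduli.

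\begin{thma}
Assume GRH and GSH. There is a set $\mathcal X$ of integers, with $O(x^{2/3})$ elements up to $x$, for which the following holds. Let $q\to\infty$ through primes, and suppose that $R=\min(r,\phi(q)/r)\to\infty$. If $R=q^{o(1)}$, or if $q\notin\mathcal X$, then
$$\log\big(1+r!\Delta_r(q)\big)\sim\frac{r\log\log R}{\log q}.$$
\end{thma}

For example, if $r\sim\kappa\log q/\log\log\log q$ with $\kappa>0$ fixed, then $r!\Delta_r(q)\to e^\kappa-1$ along the primes.

Theorem A leaves out the races in which a positive proportion of the classes compete, and among them the full race $r=\phi(q)$. For these the limiting distribution cannot be treated as Gaussian, and a constant of a different kind appears. Let $\epsilon$ be a uniform random sign and let $\mathbb X_p$ ($p$ prime) be uniform on the unit circle, all independent. Put
$$U=\epsilon\log2-2\re\sum_p\frac{\mathbb X_p\log p}{p-\mathbb X_p},\qquad
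\Gamma(\alpha)=\frac\alpha2+\min_{\tau\in\R}\Big(\frac\tau2+\frac{\E(U-\tau)_+^2}{4\alpha}\Big),$$
where $x_+=\max(x,0)$. Since $\E U=0$, Jensen's inequality gives $\Gamma(\alpha)\geq\alpha/4$.

\begin{thmb}
Assume GRH and GSH. If $q\to\infty$ through primes and $r/\phi(q)\to\alpha\in(0,1]$, then
$$\log\big(1+r!\Delta_r(q)\big)\sim\Gamma(\alpha)\frac r{\log q}.$$
In particular, the most likely ordering of all $q-1$ classes has density
$$\frac1{(q-1)!}\exp\Big(\big(\Gamma(1)+o(1)\big)\frac q{\log q}\Big).$$
\end{thmb}

The papers \cite{La1,La2,HL,FHL} approximate the whole $r$-dimensional limiting distribution by a Gaussian. We work instead in dimension $\phi(q)$, where the density is a product over characters, and we bound its marginals directly. The upper bound applies the Brascamp--Lieb inequality to a Fourier integral. This is Ball's method for sections of the cube \cite{Ba}, used also by Barvinok and Rudelson \cite{BR}. The lower bound comes from an entropy inequality.

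The extremal races in Theorem A are built from the divisors of a smooth number, as in the resonance method; see Hilberdink \cite{Hi}, and Yang \cite{Ya} for $L'/L(1,\chi)$. The matching upper bound uses high moments of sums over primes, as in Granville and Soundararajan \cite{GS}. The construction for Theorem B prescribes the modulus of a Fourier transform and chooses its phase, in the spirit of Kahane's flat polynomials \cite{Ka}. The series in $U$ is the usual random model for $L'/L(1,\chi)$; see \cite{LL}.

\section{Detailed statement of results}

We write $\log_2$ and $\log_3$ for iterated logarithms, and we put
$$M_r(q)=\log\Big(r!\max_{(a_1,\dots,a_r)\in\mathcal A_r(q)}\delta_{q;a_1,\dots,a_r}\Big).$$

\begin{Thm}\label{T1}
Assume GRH and GSH. Let $q$ be a large integer and $3\leq r\leq\phi(q)$. Put
$$R=\max\Big(16,\min\Big(r,\frac{\phi(q)}r\Big)\Big),\quad y=\log R\log_2R,\quad
\mathcal L=\sum_{\substack{p\mid q\\p\leq\log r\log_2r}}\frac{\log p}p.$$
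Then, with an absolute implied constant,
$$M_r(q)=\frac r{\log q}\Bigg(\sum_{\substack{p\leq y\\p\nmid q}}\frac{\log p}p+\frac{\mathcal L}2+O\big(1+\sqrt{\mathcal L}+E\big)\Bigg),$$
where $E=y/\log q$. If $q$ lies outside a set $\mathcal X$, which does not depend on $r$ and has $O(x^{2/3})$ elements up to $x$, one may also take $E=\log_3R$.
\end{Thm}

\begin{Cor}\label{C1}
If moreover $q$ is prime, then $M_r(q)$ and $\log(1+r!\Delta_r(q))$ are both equal to
$$\frac r{\log q}\big(\log_2R+\log_3R+O(1+E)\big).$$
\end{Cor}

This contains Theorem A. It also shows that, along the primes, both implied constants in \eqref{lam} may be taken to be $(\log_2r+\log_3r+O(1))/(r-1)!$ when $r$ is large.

For a non-principal character $\chi$ modulo $q$, let
$$b(\chi)=\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2},$$
where $\gamma_\chi$ runs over the ordinates of all non-trivial zeros of $L(s,\chi)$. Let $\bar b$ be the mean of these $\phi(q)-1$ numbers. Put $b(\chi_0)=\bar b$ and $u(\chi)=b(\chi)-\bar b$. We write $\Av$ for the mean over all characters modulo $q$, so that $\Av u=0$, and we define
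$$\Gamma_q(\alpha)=\frac\alpha2+\min_{\tau\in\R}\Big(\frac\tau2+\frac{\Av(u(\chi)-\tau)_+^2}{4\alpha}\Big)\geq\frac\alpha4.$$

\begin{Thm}\label{T2}
Assume GRH and GSH, and fix $\alpha_0>0$. As $q\to\infty$ through all integers, uniformly for $\alpha_0\phi(q)\leq r\leq\phi(q)$, we have
$$M_r(q)\sim\Gamma_q\Big(\frac r{\phi(q)}\Big)\frac r{\log q}.$$
\end{Thm}

\emph{Remark 1.} For $q\notin\mathcal X$, Theorems \ref{T1} and \ref{T2} give an asymptotic formula for $M_r(q)$ whenever $r\to\infty$. For $q\in\mathcal X$ they do so provided that $R=q^{o(1)}$. We have not been able to remove this proviso. The difficulty is that we cannot control the primes between $\log q$ and $\log^2q$ in $L'/L(1,\chi)$ for every $q$. The same primes cause the familiar factor $2$ in Littlewood's conditional bounds for $L(1,\chi)$.

\emph{Remark 2.} The two branches of $R$ have different sources. An ordering is favoured when the Fourier transform of its typical vector of scores is concentrated on characters with large $u(\chi)$. A function supported on $r$ points cannot have its transform concentrated on a proportion of the characters much smaller than $1/r$. Concentration on a proportion smaller than $r/\phi(q)$ is penalized by the fourth cumulant of the limiting distribution.

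Section 3 collects the facts we need about $u(\chi)$. Section 4 studies the contribution of one character to the limiting distribution, and Section 5 deduces bounds for the densities. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 6, and Theorems \ref{T2} and B in Section 7.

From now on
$$n=\phi(q),\qquad\ell=\log q,\qquad\alpha=r/n,\qquad G=(\mathbb Z/q\mathbb Z)^\times.$$
The letters $c$ and $C$ denote small and large positive absolute constants, which may change from line to line. The standard normal density, in any dimension, is $\nn$. We use Gaussian concentration, the inequalities of Harris and Efron--Stein, and basic properties of entropy; see \cite{BLM}.

\section{The distribution of $u(\chi)$}

Let $\chi^*$ be the primitive character inducing $\chi$, let $q_\chi^*$ be its conductor, and put $\iota=\iota(\chi)=q/q_\chi^*$. For $d\mid q$ let $H_d=\{a\in G:a\equiv1\bmod q/d\}$, so that $\phi(d)\leq|H_d|\leq d$. Then $d\mid\iota(\chi)$ if and only if $\chi$ is trivial on $H_d$, which happens for a proportion $1/|H_d|$ of the characters. Put
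$$\Lq=\sum_{p\mid q}\frac{\log p}p\ll\log\ell,\qquad S_Y(\chi)=\sum_{Y<p\leq\ell^2}\frac{\chi(p)\log p}p,\qquad S=S_1.$$
By \cite[(3.1) and (5.3)]{La1}, the second of which is taken from \cite{FiM}, there is an absolute constant $\gamma_0$ such that, for $\chi\neq\chi_0$ and $\ell^2\leq x\leq\ell^4$,
\begin{equation}\label{bform}
b(\chi)=\log q_\chi^*-\chi(-1)\log2+\gamma_0-2\re\sum_{k\geq1}\frac{\Lambda(k)\chi^*(k)}ke^{-k/x}+O\Big(\frac\ell{\sqrt x}\Big).
\end{equation}

\begin{lem}\label{Lu}
We have $\bar b=\ell-\Lq+O(1)$ and, for $\chi\neq\chi_0$,
\begin{equation}\label{uform}
\big|u(\chi)-\Lq+\log\iota+2\re S(\chi)\big|\leq2\sum_{p\mid\iota}\frac{\log p}p+O(1).
\end{equation}
Moreover $u\leq\Lq+2|S|+O(1)\ll\log\ell$, and $\Av\exp(|u|/\log\ell)\ll1$.
\end{lem}

\begin{proof}
For $x=\ell^2$ the sum in \eqref{bform} is $\sum_{p\leq\ell^2}\chi^*(p)(\log p)/p+O(1)$, and $\chi^*(p)=\chi(p)$ unless $p\mid\iota$. Also $\Av S=0$, $\Av\sum_{p\mid\iota}(\log p)/p\ll1$, and
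$$\Av\log\iota=\sum_{d\mid q}\frac{\Lambda(d)}{|H_d|}=\Lq+O(1).$$
This gives every assertion but the last. For that one, note that $|u|\leq\log\iota+O(\log\ell)$. With $\sigma=1/\log\ell$ we have
$$\Av\iota^\sigma\leq\prod_{p\mid q}\Big(1+\sum_{j\geq1}\frac{p^{j\sigma}-p^{(j-1)\sigma}}{\phi(p^j)}\Big)\leq\exp\Big(C\sum_{p\mid q}\frac{p^\sigma-1}p\Big).$$
The primes $p\leq\ell^2$ contribute $O(\sigma\Lq)=O(1)$ to the last sum, and each of the $O(\ell)$ others contributes $O(\ell^{-2})$.
\end{proof}

\begin{lem}\label{Ltail}
Let $R$, $y$ and $E$ be as in Theorem \ref{T1}, for a suitable set $\mathcal X$. There is $Y\geq y$ with $\log(Y/y)\ll1+E$ such that
$$\Av(|S_Y|-C)_+^j\ll1/R\qquad(j=1,2).$$
\end{lem}

\begin{proof}
It suffices to find $Y$ and an integer $k\geq1$ with $\Av|S_Y/C|^{2k}\ll1/R$. If $\ell^{2k}\leq q$, orthogonality leaves only the diagonal terms, and
\begin{equation}\label{mom}
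\Av|S_Y|^{2k}\leq k!\Big(\sum_{p>Y}\frac{\log^2p}{p^2}\Big)^k\leq\Big(\frac{Ck\log2Y}Y\Big)^k.
\end{equation}
Take $k=\lfloor\min(\log R,\ell/(2\log\ell))\rfloor$ and $Y=yR^{1/k}$. Then $\log(Y/y)\ll1+y/\ell\ll\log_2R$. Hence $k\log2Y\ll y$, and \eqref{mom} is at most $C^k/R$. This settles the case $E=y/\ell$, and also the case $E=\log_3R$ when $\log R\leq\ell/\log\ell$.

Now let $x$ be a large power of $2$ and let $x<q\leq2x$. Take
$$Y=\log x\,(\log_2x)^{20},\qquad k=\lceil\log x/(20\log_3x)\rceil.$$
The diagonal terms of $\Av|S_Y|^{2k}$ contribute at most $x^{-19/20}$, as in \eqref{mom}. An off-diagonal term occurs only if $q$ divides a non-zero difference of two products of $k$ primes up to $\log^22x$. Such a difference has $e^{O(k)}=x^{o(1)}$ divisors. The total weight of all the terms is at most $(3\log_2x)^{2k}=x^{1/10+o(1)}$. So the off-diagonal contributions, which are non-negative, have sum at most $x^{1/10+o(1)}$ over $q\in(x,2x]$.

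Thus $\Av|S_Y|^{2k}\leq x^{-1/2}\ll1/R$ for all but $x^{3/5+o(1)}$ of these $q$. We put the exceptions in $\mathcal X$. Finally $Y\geq y$, and $\log(Y/y)\ll\log_3R$ when $\log R>\ell/\log\ell$.
\end{proof}

For $x\in\R^G$ put $\hat x(\chi)=n^{-1/2}\sum_ax(a)\chi(a)$, so that $\sum_\chi|\hat x(\chi)|^2=\|x\|^2$. Define
$$Q(x)=\sum_\chi u(\chi)|\hat x(\chi)|^2=\sum_{a,a'\in G}\check u(a/a')x(a)x(a'),\qquad\check u(a)=\Av u(\chi)\chi(a).$$
Then $\check u(1)=0$. For $a\neq a'$ we have $\check u(a/a')=(B_q(a,a')+\bar b)/n$, where $B_q(a,a')=\sum_{\chi\neq\chi_0}b(\chi)\chi(a/a')$ is the covariance studied in \cite{La1}.

Harper and Lamzouri \cite[Correlation Estimate 1]{HL} proved under GRH that, for any non-empty $A,A'\subset G$, the sum of $|B_q(a,a')|$ over distinct $a\in A$ and $a'\in A'$ is $\ll n\sqrt{|A||A'|}\log^2(2|A||A'|)$. Hence $\check u\ll1$, and
\begin{equation}\label{HL}
\sum_{a\in A}\sum_{a'\in A'}|\check u(a/a')|\ll\sqrt{r|A'|}\log^2r\qquad(A'\subset A,\ |A|=r).
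\end{equation}

\section{The limiting distribution}

Let $E_\chi\subset\R^G$ be spanned by the real and imaginary parts of $\chi$, and let $d_\chi\in\{1,2\}$ be its dimension. The projection $x_\chi$ of $x$ on $E_\chi$ satisfies $|x_\chi|^2=d_\chi|\hat x(\chi)|^2$. A dash on a sum means that we take one character from each conjugate pair.

For $\chi\neq\chi_0$ put
$$W_\chi=\sum_\gamma\lambda_\gamma U_\gamma,\qquad\lambda_\gamma=\frac2{\sqrt{d_\chi(\frac14+\gamma^2)}}.$$
If $\chi$ is complex, $\gamma$ runs over all the $\gamma_\chi$, and $U_\gamma$ is uniform on the unit circle of $E_\chi$. If $\chi$ is real, $\gamma$ runs over the positive $\gamma_\chi$, and $U_\gamma$ is a unit vector of $E_\chi$ times the cosine of a uniform angle. Let $W_{\chi_0}$ be a centred Gaussian in $E_{\chi_0}$ of variance $\bar b$. All these variables are independent, and $W_\chi$ has covariance $b(\chi)I$. Define
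$$X=\bar b^{-1/2}\sump_\chi W_\chi,\qquad\mu=(n\bar b)^{-1/2}\sum_{\chi^2=\chi_0\neq\chi}\chi.$$
The theorem of Rubinstein and Sarnak \cite{RS} (see also \cite[Section 2]{HL}) states that
\begin{equation}\label{RS}
\delta_{q;a_1,\dots,a_r}=\mathbb P\big((X-\mu)(a_1)>\dots>(X-\mu)(a_r)\big).
\end{equation}
We have added the term $W_{\chi_0}$ to make $X$ non-degenerate. It shifts all coordinates equally, so it does not affect \eqref{RS}. Note that
$$\E X(a)X(a')=\one_{a=a'}+\check u(a/a')/\bar b.$$

Fix $\chi\neq\chi_0$, and write $b=b(\chi)$, $d=d_\chi$ and $\ell_\chi=\log q_\chi^*$. Let $T\geq1$. By the Riemann--von Mangoldt formula, there are $\ll T\log(q_\chi^*T)$ ordinates with $|\gamma|\leq T$, and $\gg T\log(q_\chi^*T)$ with $T<|\gamma|\leq CT$. We use this for all sums over zeros below. In particular $b\asymp\ell_\chi$.

For $t\in E_\chi$ write $z=|t|$ and $z_1=z+2$, and put
$$k(t)=k_\chi(t)=\log\E e^{\langle t,W_\chi\rangle}=\sum_\gamma\log I_0(\lambda_\gamma z),\qquad
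\varphi_t(\xi)=\frac{\E e^{\langle t+i\xi,W_\chi\rangle}}{\E e^{\langle t,W_\chi\rangle}}.$$
Here $I_0$ is the modified Bessel function, and $\varphi_t$ is the characteristic function of $W_\chi$ when its law is tilted by $e^{\langle t,W_\chi\rangle}$.

\begin{lem}\label{Lchar}
We have
\begin{equation}\label{pen}
k(t)\leq\tfrac12bz^2-c\ell_\chi\min(z^4,z^2).
\end{equation}
There is also a function $\Upsilon>0$ on $\R$, depending on $\chi$ and $t$, such that $|\varphi_t(\xi/\sqrt{\bar b})|\leq\prod_{j\leq d}\Upsilon(\xi_j)$ in orthonormal coordinates, and
\begin{equation}\label{ups}
\log\Big(\frac1{\sqrt{2\pi}}\int_\R\Upsilon(\sqrt\theta x)^{1/\theta}dx\Big)\leq\frac12\log\frac{\bar b}b+O\Big(z^2+\frac1b\Big)\qquad(0<\theta\leq1).
\end{equation}
\end{lem}

For $\chi_0$ the second assertion holds trivially, with $\Upsilon(x)=e^{-x^2/2}$.

\begin{proof}
The bound \eqref{pen} follows from $\log I_0(x)\leq x^2/4-c\min(x^4,x^2)$, because $\lambda_\gamma\asymp1$ for $\gg\ell_\chi$ zeros.

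Suppose that $\lambda_\gamma(z_1+|\xi|)\leq1/2$. Then the angle of the tilted $U_\gamma$ has density $\asymp1$. If $U_\gamma'$ is an independent copy, the corresponding factor of $|\varphi_t(\xi)|^2$ is therefore
$$\E\cos(\lambda_\gamma\langle\xi,U_\gamma-U_\gamma'\rangle)\leq1-c\lambda_\gamma^2|\xi|^2.$$
Multiplying over these zeros, we get
\begin{equation}\label{decay}
|\varphi_t(\xi)|\leq\exp\big(-c\ell_\chi|\xi|^2/(z_1+|\xi|)\big).
\end{equation}
For $z,|\xi|\leq c$, Taylor's formula gives $\log|\varphi_t(\xi)|=-\frac b2|\xi|^2(1+O(z^2+|\xi|^2))$. If $C$ is large enough, the two estimates together show that, for all $t$ and $\xi$,
$$|\varphi_t(\xi)|\leq\exp\Big(-\frac{\sigma|\xi|^2}{2\sqrt{1+C|\xi|^2}}\Big),\qquad\sigma=\frac b{1+Cz^2}.$$
Since $s\mapsto s/\sqrt{1+2Cs}$ is concave, we may take
$$\Upsilon(x)=\exp\Big(-\frac{\sigma x^2}{2\bar b\sqrt{1+2Cx^2/\bar b}}\Big).$$
Now \eqref{ups} follows, because $\int\exp(-x^2/(2\sqrt{1+\eta x^2}))dx\leq\sqrt{2\pi}(1+C\eta)$ for every $\eta>0$.
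\end{proof}

Put $\varpi(\chi)=q^{1/100}$ if $1<q_\chi^*<q^{1/10}$, and $\varpi(\chi)=1/\ell$ otherwise. The first case occurs for at most $q^{1/5}$ characters.

\begin{lem}\label{Lhess}
For every $\chi$, the vector $X_\chi$ has an even, positive density $F_\chi$ in the Schwartz class. We have $F_\chi(0)\gg1$, and the eigenvalues of $-\nabla^2\log F_\chi(w)$ are at most
$$1-\frac{u(\chi)}{\bar b}+C\frac{u(\chi)^2}{\ell^2}+C\varpi(\chi)(1+|w|^2)\exp(|w|/\ell^{1/5}).$$
\end{lem}

\begin{proof}
We may suppose that $\chi\neq\chi_0$. By \eqref{decay} and Fourier inversion for the tilted laws, $W_\chi$ has a Schwartz density $f$. Split the zeros alternately, in order of $|\gamma|$, into two sets. Each half of $W_\chi$ has an exponentially decaying characteristic function. Its density is thus real analytic, and so positive almost everywhere. Their convolution $f$ is positive everywhere.

Write $k(t)=\kappa(z)$. We have $(\log I_0)'(x)\asymp\min(x,1)$ and $(\log I_0)''(x)\asymp(1+x)^{-2}$. Hence
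\begin{equation}\label{kap}
\kappa'(z)\asymp\min(z,1)(\ell_\chi+\log z_1)\log z_1,\qquad\kappa''(z)\asymp(\ell_\chi+\log z_1)/z_1.
\end{equation}
So each $W\in E_\chi$ equals $\nabla k(t)$ for exactly one $t$. The eigenvalues of $H=\nabla^2k(t)$, which are among $\kappa''(z)$ and $\kappa'(z)/z$, lie between $c\ell_\chi/z_1$ and $C\ell_\chi(\log z_1)^2/z_1$.

On the complex ball $|\zeta-t|\leq z_1/10$ we have $\re(\lambda_\gamma^2\,\zeta\cdot\zeta)\geq-2$. Recall that $I_0(\sqrt s)=\prod_m(1+s/j_m^2)$, where $j_m\asymp m$ and $j_m>2$. It follows that $k$ is analytic on this ball, where
$$|k|\ll\sum_\gamma\min(\lambda_\gamma^2z_1^2,\lambda_\gamma z_1)\ll\ell_\chi z_1(\log z_1)^2.$$
Cauchy's estimates and \eqref{decay} now give
$$\big|\varphi_t(\xi)e^{-i\langle\xi,W\rangle}-e^{-\langle H\xi,\xi\rangle/2}\big|\ll\frac{\ell_\chi(\log z_1)^2}{z_1^2}|\xi|^3\exp\Big(-\frac{c\ell_\chi|\xi|^2}{z_1+|\xi|}\Big)$$
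for all real $\xi$; for $|\xi|\geq z_1/20$ this follows from \eqref{decay} alone. When $z\leq1$, the factor before the exponential may be replaced by $\ell_\chi(z+|\xi|)|\xi|^3$, because $\nabla^3k(0)=0$.

Let $g$ be the density of $W_\chi-W$ under the tilted law, and let $g_H$ be the centred normal density with covariance $H$. Since $g_H(0)\gg(z_1/\ell_\chi)^{d/2}(\log z_1)^{-2}$, Fourier inversion yields
$$\nabla^jg(0)=\nabla^jg_H(0)+O\big(\eta\,g_H(0)(z_1/\ell_\chi)^{j/2}\big)\qquad(j=0,1,2).$$
Here $\eta=(\log z_1)^4/\sqrt{z_1\ell_\chi}$ if $z>1$, and $\eta=z/\sqrt{\ell_\chi}+1/\ell_\chi$ if $z\leq1$. If $z_1\ell_\chi$ is large then $\eta$ is small, and
$$-\nabla^2\log f(W)=-\nabla^2\log g(0)=H^{-1}+O(\eta z_1/\ell_\chi).$$
The eigenvalues of this matrix are at most $b^{-1}(1+C(z^2+1/\ell_\chi))$. Taking $t=0$ also gives $f(0)\gg b^{-d/2}$. If $z_1\ell_\chi$ is bounded, both conclusions hold by compactness, since $f>0$ and only finitely many primitive characters occur.

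Finally take $W=\sqrt{\bar b}\,w$. By \eqref{kap},
$$z\ll\frac{|W|}{\ell_\chi}\exp\Big(C\min\Big(\frac{|W|}{\ell_\chi},\sqrt{|W|}\Big)\Big).$$
If $q_\chi^*\geq q^{1/10}$, use the first entry of the minimum, together with $\bar b/b=1-u/\bar b+O(u^2/\ell^2)$. Otherwise use the second, together with $C\sqrt{|W|}\leq|w|/\ell^{1/5}+O(\ell^{7/10})$.
\end{proof}

Theorem \ref{T2} requires the first non-Gaussian term of $F_\chi$. Put
$$\Xi_\chi(w)=\log\frac{F_\chi(w+\mu_\chi)}{\nn(w)},\qquad\Psi_\chi(s)=u(\chi)(s-1)-\tfrac12(s^2-4s+2).$$
Note that $|\mu_\chi|\leq\bar b^{-1/2}$, and that $\mu_\chi=0$ for complex $\chi$.

\begin{lem}\label{Ledge}
For every $\chi$ and $w$ we have $-C(1+\varpi(\chi))e^{|w|/2}\leq\Xi_\chi(w)\leq\ell$. If $\chi$ is complex and $|u(\chi)|\leq(\log\ell)^3$ then, with $s=|w|^2/2$ and $s_0=\ell^{1/20}$,
$$\Psi_\chi(s)-C\ell^{-1/2}e^{|w|}\leq\ell\,\Xi_\chi(w)\leq\Psi_\chi(\min(s,s_0))+C\ell^{-1/2}.$$
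\end{lem}

\begin{proof}
We have $\Xi_{\chi_0}=0$, so let $\chi\neq\chi_0$. The first lower bound follows from Lemma \ref{Lhess} and Taylor's formula at $0$. Tilting by $t=w/\sqrt{\bar b}$ and using Lemma \ref{Lchar} with $\theta=1$, we get
\begin{equation}\label{xiup}
\Xi_\chi(w)\leq\frac u2z^2-c\ell_\chi\min(z^4,z^2)+|w||\mu_\chi|+\frac d2\log\frac{\bar b}b+O\Big(z^2+\frac1b\Big).
\end{equation}
Either $u\leq-\bar b/2$, or else $\ell_\chi\gg\ell$ and $u\leq C\log\ell$. In both cases \eqref{xiup} is at most $C\log\ell$.

Now let $\chi$ be complex with $|u|\leq(\log\ell)^3$. Suppose first that $s>\ell^{1/10}$. Then \eqref{xiup} gives $\ell\,\Xi_\chi(w)\leq-c\ell^{1/5}\leq\Psi_\chi(s_0)$. The lower bound follows from the first part, since $\Psi_\chi(s)\leq0$.

Suppose next that $s\leq\ell^{1/10}$. Let $\mathfrak a=(1-\chi(-1))/2$, and differentiate at $\sigma=1$ the identity
$$\sum_\gamma\frac{\sigma-\frac12}{(\sigma-\frac12)^2+\gamma^2}=\frac12\log\frac{q_\chi^*}\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac{\sigma+\mathfrak a}2\Big)+\re\frac{L'}L(\sigma,\chi^*),$$
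in which $\Gamma$ is the gamma function. Under GRH, $L'/L\ll\log\ell$ within distance $1/\log\ell$ of $1$ \cite[Theorem 5.17]{IK}. Hence
$$\sum_\gamma(\tfrac14+\gamma^2)^{-2}=2b+O((\log\ell)^2).$$
Since $\log I_0(x)=x^2/4-x^4/64+O(x^6)$, it follows that, for complex $\zeta\ll\ell^{1/20}$,
$$\mathcal K(\zeta):=k(\zeta/\sqrt{\bar b})-\frac{\zeta\cdot\zeta}2=\frac u{2\ell}\,\zeta\cdot\zeta-\frac{(\zeta\cdot\zeta)^2}{8\ell}+O(\ell^{-3/2})\ll\ell^{-4/5}.$$
Invert the Laplace transform along $\zeta=w+i\xi$, and use \eqref{decay} for $|\xi|>\ell^{1/20}$. This gives
$$e^{\Xi_\chi(w)}=\int_{|\xi|\leq\ell^{1/20}}e^{\mathcal K(w+i\xi)}\nn(\xi)\,d\xi+O(\ell^{-2}).$$
The Gaussian means of $\zeta\cdot\zeta$ and $(\zeta\cdot\zeta)^2$ are $2s-2$ and $4s^2-16s+8$. Thus $\ell\,\Xi_\chi(w)=\Psi_\chi(s)+O(\ell^{-1/2})$. It remains to note that $\Psi_\chi$ decreases on $[s_0,\infty)$.
\end{proof}

\section{Upper and lower bounds for the densities $\delta_{q;a_1,\dots,a_r}$}

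Fix a tuple, and write $\delta$ for its density and $A=\{a_1,\dots,a_r\}$. We identify $\R^A$ with the functions on $G$ supported on $A$. Let $Z\in\R^A$ be obtained by arranging $r$ independent standard normal variables so that $Z(a_1)>\dots>Z(a_r)$, and put $m=\E Z$. Sorting is $1$-Lipschitz, so Gaussian concentration applies to $Z$.

Let $p_A$ be the density of $X\one_A$ and let $\mu_A=\mu\one_A$. By \eqref{RS},
\begin{equation}\label{ratio}
r!\,\delta=\E\frac{p_A(Z+\mu_A)}{\nn(Z)}.
\end{equation}
The number $1+\sqrt{n\bar b}\,\mu(a)$ counts the square roots of $a$. Hence $\|\mu_A\|^2\leq\alpha q^{o(1)}$ and $|\hat\mu_A(\chi)|\leq2\bar b^{-1/2}$. We also put
$$K(x)=\log\E e^{\langle x,X\rangle}=\sump_\chi k_\chi(x_\chi/\sqrt{\bar b}).$$
By \eqref{pen} and Lemma \ref{Lu},
\begin{equation}\label{subg}
K(x)\leq\frac{\|x\|^2}2+\frac{Q(x)}{2\bar b}\leq\|x\|^2.
\end{equation}

\begin{pro}\label{Pup}
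For every tuple,
$$r!\,\delta\leq\E\exp\Big(K(Z)-\frac{\|Z\|^2}2+\frac{C(r+\|Z\|^2)}\ell\Big).$$
\end{pro}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $\R^G$ made up of bases of the $E_\chi$, and put $\theta_j=\|e_j\one_A\|^2\leq1$. The $\theta_j$ belonging to $E_\chi$ have sum $d_\chi\alpha$. Let $x\in\R^A$. Tilting by $x$, Fourier inversion and Lemma \ref{Lchar} give
$$p_A(x+\mu_A)\leq e^{K(x)-\langle x,x+\mu_A\rangle}(2\pi)^{-r}\int_{\R^A}\prod_j\Upsilon_j(\langle\xi,e_j\rangle)\,d\xi.$$

Ball's form of the Brascamp--Lieb inequality \cite{Ba} (see also \cite[Lemma 4.2]{BR}) is as follows. If unit vectors $v_j$ and positive numbers $\theta_j$ satisfy $\sum\theta_jv_j\otimes v_j=I$, then
$$\int\prod_jg_j(\langle\xi,v_j\rangle)^{\theta_j}d\xi\leq\prod_j\Big(\int_\R g_j\Big)^{\theta_j}$$
for all measurable $g_j\geq0$. Apply this with $v_j=e_j\one_A/\sqrt{\theta_j}$, omitting any $j$ with $\theta_j=0$. By \eqref{ups}, our integral is at most
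$$(2\pi)^{r/2}\exp\Big(\alpha\sum_\chi\Big(\frac12\log\frac{\bar b}{b(\chi)}+\frac{C|x_\chi|^2}{\bar b}+\frac C{b(\chi)}\Big)\Big).$$
We have $b(\chi)\gg1$ always, and $b(\chi)\asymp\ell$ with at most $q^{1/5}$ exceptions. Also $\Av u=0$ and $\Av u^2\ll(\log\ell)^2$. So the exponent is $O((r+\|x\|^2)/\ell)$. The same bound holds for $\langle x,\mu_A\rangle$, and the result follows from \eqref{ratio}.
\end{proof}

For the lower bound, define
$$\Rem(x)=\sum_\chi\big(\alpha+|\hat x|^2\big)\Big(\frac{u^2}{\ell^2}+\varpi\cdot(1+|\hat x|^2)\exp\big(2|\hat x|/\ell^{1/5}\big)\Big).$$
Each term increases with $|\hat x(\chi)|$, so $\Rem(x_1+\dots+x_k)\leq\sum_j\Rem(kx_j)$. Also $\Rem(0)\ll r/\ell$.

\begin{pro}\label{Plow}
For every tuple,
$$\log(r!\,\delta)\geq\frac{Q(m)}{2\bar b}-C\Big(\frac r\ell+\Rem(3m)\Big).$$
\end{pro}

\begin{proof}
Let $e^{-V}$ be the density of $X$, which is the product of the $F_\chi$. Let $X'=X\one_{G\setminus A}$, and let $\mathsf h$ denote differential entropy. Each $X(a)$ has variance $1$, so subadditivity gives
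$$\mathsf h(X')\geq\mathsf h(X)-\frac r2\log(2\pi e)=\E V(X)-\frac r2\log(2\pi e).$$
(If $A=G$, read $\mathsf h(X')=0$.) For $x\in\R^A$, Jensen's inequality gives $\log p_A(x)\geq\mathsf h(X')-\E V(x+X')$. With $\xi=x-X\one_A$, we obtain
$$\log p_A(x)\geq-\frac r2\log(2\pi e)-\E\big(V(X+\xi)-V(X)\big).$$

We expand the last difference by Taylor's formula and Lemma \ref{Lhess}. Integration by parts gives $\E\langle\nabla V(X),\xi\rangle=-r$. Next, $\E\|\xi\|^2=\|x\|^2+r$ and
$$\E Q(\xi)=Q(x)+\bar b^{-1}\sum_{a,a'\in A}\check u(a/a')^2\geq Q(x).$$
By \eqref{subg}, the variables $|X_\chi|$ and $\alpha^{-1/2}|(X\one_A)_\chi|$ have uniformly sub-Gaussian tails. So, by H\"older's inequality, the last two terms in Lemma \ref{Lhess} contribute $O(\Rem(x))$. Altogether
$$\log\frac{p_A(x)}{\nn(x)}\geq\frac{Q(x)}{2\bar b}-C\Rem(x).$$

Insert this in \eqref{ratio}, with $x=m+(Z-m)+\mu_A$, and apply Jensen's inequality. The shift $\mu_A$ contributes $O(r/\ell)$ to each term, by the bounds following \eqref{ratio}. The variable $\alpha^{-1/2}|\hat Z(\chi)-\hat m(\chi)|$ has uniformly sub-Gaussian tails, so $\E\Rem(3(Z-m))\ll r/\ell$. Finally, the covariances of the coordinates of $Z$ are non-negative by Harris's inequality, and their sum is $\operatorname{Var}\sum_aZ(a)=r$. Since $\check u\ll1$, this gives $\E Q(Z)=Q(m)+O(r)$.
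\end{proof}

We shall order the competitors by the values of a suitable Gaussian vector.

\begin{pro}\label{Ptest}
Let $A\subset G$ have $r$ elements. Let $f\in\R^A$ be a centred Gaussian vector whose coordinates have variance $1$ and whose covariance matrix has norm $\Theta$. Suppose that $\Theta\ll r^{1/4}$ and $\alpha\Theta\ll\log\ell$. Then, with $v(\chi)=\E|\hat f(\chi)|^2$,
$$M_r(q)\geq\frac1{2\bar b}\sum_\chi uv-O\Big(\frac{(1+\alpha\Theta)r}\ell+\frac1{\ell^2}\sum_\chi u^2v\Big).$$
\end{pro}

\begin{proof}
List $A$ so that $f(a_1)\geq\dots\geq f(a_r)$, and put $h=m-f$. Let $N_f(x)=\#\{a\in A:f(a)\leq x\}$, and let $\Phi$ be the normal distribution function. By Schur's product theorem, the entrywise powers of the covariance matrix have norm at most $\Theta$. Expanding in Hermite polynomials, we deduce that $\operatorname{Var}N_f(x)\leq\Theta r\Phi(x)(1-\Phi(x))$. Since $Z$ and $f$ are ordered in the same way,
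\begin{equation}\label{W1}
\|Z-f\|_1=\int_\R|N_Z(x)-N_f(x)|\,dx.
\end{equation}
Both counting functions have mean $r\Phi(x)$, so $\E\|h\|_1\ll\sqrt{\Theta r}$.

By \eqref{HL} we have $\operatorname{Var}Q(f)\leq2\Theta^2\sum_{a,a'\in A}\check u(a/a')^2\ll r^2$. Since $v\leq\alpha\Theta$ and $\sum v=r$, the mean $\E\Rem(6f)$ is bounded by the error term of the proposition. By Markov's inequality we may therefore fix a value of $f$ for which
\begin{gather*}
\|h\|_1\ll\sqrt{\Theta r},\qquad\|f\|_\infty\ll\sqrt{\log r},\\
Q(f)\geq\sum_\chi uv-O(r),\qquad\Rem(6f)\ll\E\Rem(6f).
\end{gather*}

As $\|m\|_\infty\ll\sqrt{\log r}$, we have $\|h\|^2\leq\|h\|_1\|h\|_\infty\ll r^{2/3}$. Also $|\hat h|^2\ll\alpha\Theta$, and so
$$\sum_\chi u^2|\hat h|^2\leq\max|\hat h|\cdot\|h\|\Big(\sum_\chi u^4\Big)^{1/2}\ll r(\log\ell)^2.$$
Hence $\Rem(6h)\ll(1+\alpha\Theta)r/\ell$. Applying \eqref{HL} to the sets $\{a:|h(a)|>t\}$ and integrating over $t$, we get
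$$|Q(m)-Q(f)|\ll\|m+f\|_\infty(\log r)^2\big(r\|h\|_1\|h\|_\infty\big)^{1/2}\ll r.$$
Now use Proposition \ref{Plow} and $\Rem(3m)\leq\Rem(6f)+\Rem(6h)$.
\end{proof}

\section{Extreme values of the densities and explicit constructions}

In this section $\bar b$ may be replaced by $\ell$ in the main terms, at a cost of $O(r/\ell)$. Note also that $\mathcal L=\Lq+O(1)$ when $r>\sqrt n$.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Take $Y$ from Lemma \ref{Ltail} and put
$$\tau=2\sum_{p\leq Y,\ p\nmid q}\frac{\log p}p+\mathcal L+C\ll\log\ell.$$
It suffices to show that $M_r(q)\leq(\tau+O(1))r/(2\bar b)$.

\smallskip
\noindent\textbf{Case 1}: $r>\sqrt n$.
By \eqref{uform} we have $(u-\tau)_+\leq2(|S_Y|-C)_+$. Hence $\sum_\chi(u-\tau)_+^2\ll n/R\leq r$. If $u(\chi)>\tau$, then $\chi\neq\chi_0$, $\ell_\chi\gg\ell$ and $u\ll\log\ell$. For such $\chi$ and every $z\geq0$,
$$\tfrac12(u-\tau)z^2-c\ell_\chi\min(z^4,z^2)\leq C(u-\tau)^2/\ell.$$
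So \eqref{pen} gives $K(x)-\frac12\|x\|^2\leq\tau\|x\|^2/(2\bar b)+O(r/\ell)$. The claim follows from Proposition \ref{Pup}, since $\E e^{\eta\|Z\|^2/2}=(1-\eta)^{-r/2}$.

\smallskip
\noindent\textbf{Case 2}: $r\leq\sqrt n$.
For $a\in A$, let $\mathcal D(a)$ be the set of primes $p\mid q$ for which $aH_p$ contains another element of $A$. For $x\in\R^A$ and $p\mid q$,
$$\sum_{\chi:\,p\mid\iota}|\hat x(\chi)|^2=\frac1{|H_p|}\sum_{\mathcal C\in G/H_p}\Big(\sum_{a\in\mathcal C}x(a)\Big)^2\geq\frac1p\sum_{a:\,p\notin\mathcal D(a)}x(a)^2.$$
Since $|\hat x|^2\leq\alpha\|x\|^2$, Lemma \ref{Ltail} gives
\begin{equation}\label{tailform}
\sum_\chi|S_Y||\hat x|^2\ll(1+r/R)\|x\|^2\ll\|x\|^2.
\end{equation}
By \eqref{uform}, for $\chi\neq\chi_0$,
$$u\leq\sum_{p\mid q}\Big(\frac1p-\Big(1-\frac2p\Big)\one_{p\mid\iota}\Big)\log p+2\sum_{p\leq Y,\ p\nmid q}\frac{\log p}p+2|S_Y|+O(1).$$
For $\chi_0$ this holds with an extra $O(\ell)$, which is harmless because $\alpha\ell\ll1$. Therefore
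$$Q(x)\leq\sum_{a\in A}\big(\tau+D(a)+O(1)\big)x(a)^2,\qquad D(a)=\sum_{p\in\mathcal D(a),\ p>y}\frac{\log p}p\leq\Lq.$$

Choose $a$ uniformly in $A$, and view it as a vector $(a_p)_{p\mid q}$ by the Chinese remainder theorem. Its entropy $\log r$ is at least the sum over $p$ of the entropy of $a_p$ given the other coordinates. Hence $\sum_{a\in A}|\mathcal D(a)|\leq r\log r/\log2$.

Splitting the sum $D(a)$ at $y(1+|\mathcal D(a)|/\log r)^2$, we find that
$$D(a)\ll1+\log(1+|\mathcal D(a)|/\log r).$$
Thus $\sum_aD(a)^2\ll r$. Now $Dx^2\leq D^2+\min(x^4,\Lq x^2)$ for $0\leq D\leq\Lq$, and the resulting bound for $Q(x)$ is symmetric in the coordinates of $x$. Let $g$ be a standard normal variable. Then Proposition \ref{Pup} and \eqref{subg} give
\begin{align*}
r!\,\delta&\leq e^{O(r/\ell)}\Big(\E\exp\Big(\frac{(\tau+C)g^2+\min(g^4,\Lq g^2)}{2\bar b}\Big)\Big)^r\\
&=\exp\Big(\frac{(\tau+O(1))r}{2\bar b}\Big).\qedhere
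\end{align*}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
Put $y_0=c\min(y,\ell)$. Then $\log(y/y_0)\ll1+E$ for either value of $E$. Let $l_p=\lceil\sqrt{y_0/p}\,\rceil$ and
$$B=\Big\{\prod_{p\leq y_0,\ p\nmid q}p^{j_p}:0\leq j_p<l_p\Big\}.$$
Choose a set $\mathcal P$ of odd prime divisors of $q$, and subsets $T_p\subset H_p$ for $p\in\mathcal P$, as follows.
\begin{itemize}
\item If $r\leq\sqrt n$, take those with $p\leq y_0$, and let $T_p$ have two elements.
\item If $r>\sqrt n$, take those with $\exp(\sqrt{\Lq})<p\leq c\ell$, and let $T_p=H_p$.
\end{itemize}
In both cases
\begin{equation}\label{Psum}
\sum_{p\in\mathcal P}\frac{\log p}p=\mathcal L+O(1+\sqrt{\mathcal L}+E).
\end{equation}

Let $P=\prod_{p\in\mathcal P}p$, and let $T\subset H_P$ be the product of the $T_p$, which is direct. Take $c$ small. By Chebyshev's estimates, $P$ and all elements of $B$ are at most $q^{1/10}$. Likewise $|B||T|\leq r^{1/5}$ in the first case, and $|B|\leq(n/r)^{1/5}$ in the second. Reduction modulo $q/P$ shows that the products $kt$ with $k\in B$ and $t\in T$ are distinct in $G$.

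For $p\in\mathcal P$ take the matrix indexed by $T_p$ with entries $1$ on the diagonal and $-1/(|T_p|-1)$ elsewhere. Let $\xi$ be a centred Gaussian vector on $T$ whose covariance is the tensor product of these matrices, and put
$$f_0(kt)=(-1)^{\Omega(k)}\xi(t),$$
where $\Omega(k)$ counts prime factors with multiplicity. The covariance of $f_0$ has norm
$$\Theta=|B|\prod_{p\in\mathcal P}\frac{|T_p|}{|T_p|-1}.$$
In the first case $\Theta\leq r^{1/5}$. In the second we have $\sum_{p\in\mathcal P}1/p\leq\log(1+\sqrt{\Lq})+O(1)$, by Mertens' theorem for $p\leq e^{1+\Lq}$ and the definition of $\Lq$ for larger $p$. So in both cases $\Theta\ll r^{1/4}$, $\Theta\leq q^{1/8}$ and $\alpha\Theta\ll1+\sqrt{\mathcal L}$.

A translate of $BT$ meets $gBT$ for at most $|BT|^2$ elements $g\in G$, and for at most $|B|^2|T|$ if $T$ is a group. So we can choose $\lfloor r/|BT|\rfloor$ disjoint translates greedily. They cover $r'=r+O(\sqrt r)$ points, and we complete them arbitrarily to a set $A$ of size $r$. Let $f$ consist of independent copies of $f_0$ on the translates and independent standard normal variables at the remaining points. Then
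$$v(\chi)=\frac{r'\nu(\chi)+r-r'}n,\qquad\nu(\chi)=\frac{n\,\E|\hat f_0(\chi)|^2}{|BT|}\leq\Theta,$$
and for $g\in G$,
$$\Av\nu(\chi)\chi(g)=\frac1{|BT|}\sum_{k't'=gkt}\E f_0(kt)f_0(k't').$$

Suppose that $g\equiv j\bmod q/d$, where $d\mid q$, $d\leq\sqrt q$ and $1\leq j\leq\ell^2$. Reducing $k't'=gkt$ modulo $q/[d,P]\geq q^{2/5}$ gives the equality of integers $k'=jk$. This has two consequences.

First, let $p\leq\ell^2$ with $p\nmid q$. Then $\Av\nu(\chi)\chi(p)$ equals $-(1-1/l_p)$ if $p\leq y_0$, and $0$ otherwise.

Second, if $d\leq\sqrt q$ and $(d,P)=1$, then $\Av\nu(\chi)\chi(g)=0$ for $1\neq g\in H_d$, and so $\Av\nu\one_{d\mid\iota}=1/|H_d|$. If $(d,P)>1$ this mean is $0$, because $\xi$ sums to zero along each $T_p$. If $d>\sqrt q$ it is at most $\Theta/\phi(d)\leq q^{-1/3}$.

Insert these values in \eqref{uform}, using $\log\iota=\sum_{d\mid\iota}\Lambda(d)$ and $\sum_{p\leq y_0}(\log p)/(pl_p)\ll1$. The principal character is negligible, and we obtain
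$$\Av\nu u=2\sum_{p\leq y_0,\ p\nmid q}\frac{\log p}p+\sum_{p\in\mathcal P}\frac{\log p}p+O(1).$$
In the same way
$$\Av\nu u^2\ll(\log\ell)^2+\sum_{d_1,d_2\mid q}\frac{\Lambda(d_1)\Lambda(d_2)}{\phi([d_1,d_2])}\ll(\log\ell)^2.$$
Thus $\sum uv=r\Av\nu u+O(r)$ and $\sum u^2v\ll r(\log\ell)^2$. Proposition \ref{Ptest} and \eqref{Psum} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For prime $q$ we have $\mathcal L=0$, which gives the formula for $M_r(q)$. Let $\delta$ be the least of the densities. Then $\log(1+r!\Delta_r(q))$ is the larger of $M_r(q)$ and $\log(2-r!\,\delta)$. The latter is at most $\log2$, which is $O(r/\ell)$ if $r\geq\ell$.

If $r<\ell$, we use $\log(2-r!\,\delta)\leq-\log(r!\,\delta)$ and Proposition \ref{Plow}. Here $|\hat m|\leq1$ and $|u|\ll\log\ell$, so $\Rem(3m)\ll r/\ell$. Also $|Q(m)|\leq(2\log y+O(1))r$, by \eqref{uform} and \eqref{tailform} with $E=y/\ell\ll1$. This is the required bound.
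\end{proof}

\section{Races with a positive proportion of the classes}

In this section $\alpha\geq\alpha_0$, and implied constants may depend on $\alpha_0$. Let $g$ be a standard normal vector on $G\setminus A$, independent of $Z$. By \eqref{RS},
\begin{equation}\label{prod}
r!\,\delta=\E\exp\Big(\sump_\chi\Xi_\chi(Z_\chi+g_\chi)\Big).
\end{equation}

Call $\chi$ \emph{regular} if it is complex, $|u(\chi)|\leq(\log\ell)^3$ and $|\sum_{a\in A}\chi^2(a)|\leq n/\ell$. There are $q^{o(1)}$ real characters. So Lemma \ref{Lu} and Parseval's identity show that all but $O(n\ell^{-10})$ characters are regular.

For regular $\chi$ we have $\E|\hat g(\chi)|^2=1-\alpha$ and $|\E\hat g(\chi)^2|\leq1/\ell$. Put $\rho=\rho(\chi)=|\hat Z(\chi)|^2$ and $s=|\hat Z(\chi)+\hat g(\chi)|^2$. Averaging over $g$ gives $\E_gs=\rho+1-\alpha$ and
$$\E_gs^2=\rho^2+4\rho(1-\alpha)+2(1-\alpha)^2+O((1+\rho)/\ell).$$
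Therefore
\begin{equation}\label{psistar}
\begin{gathered}
\E_g\Psi_\chi(s)=\Psi_\chi^*(\rho)+O((1+\rho)/\ell),\\
\Psi_\chi^*(\rho):=u(\chi)(\rho-\alpha)-\tfrac12\rho^2+2\alpha\rho-\alpha^2.
\end{gathered}
\end{equation}

Let $\tau$ attain the minimum in $\Gamma_q(\alpha)$, and put $w=(u-\tau)_+$. Differentiation gives $\Av w=\alpha$, and so $\tau\geq-\alpha$. For every $\rho\geq0$,
\begin{equation}\label{dual}
\Psi_\chi^*(\rho)\leq(\tau+2\alpha)\rho+\tfrac12w^2-\alpha u-\alpha^2,
\end{equation}
with equality at $\rho=w$. In particular
\begin{equation}\label{value}
\frac n2\Av\Psi_\chi^*(w)=\frac n2\Big(\alpha\tau+\alpha^2+\frac12\Av w^2\Big)=r\,\Gamma_q(\alpha).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{T2}]
By Lemma \ref{Ledge}, the exponent in \eqref{prod} is at most
$$\frac1\ell\sump_{\chi\text{ regular}}\Psi_\chi(\min(s,s_0))+o(n/\ell).$$
The first term is a Lipschitz function of $Z+g$, and the square of its Lipschitz constant is $O(ns_0^3/\ell^2)=o(n/\ell)$. By Gaussian concentration we may replace it by its mean, at a cost of $o(n/\ell)$.

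We claim that $\E_g\Psi_\chi(\min(s,s_0))$ is at most the right side of \eqref{dual} plus $o(1)$. If $\rho\leq s_0/4$, the truncation changes the mean by $o(1)$, and \eqref{psistar} applies. If $\rho>s_0/4$, the mean is at most $-cs_0^2$, while the right side of \eqref{dual} is at least $-(\log\ell)^3-1$.

Now sum over the regular pairs. We have $\tau+2\alpha>0$ and $\E\sum_\chi\rho=r$, and the sum of $u$ over the regular characters is $o(n)$. By \eqref{value} we obtain $\ell\log(r!\,\delta)\leq r\Gamma_q(\alpha)+o(n)$.
\end{proof}

For the lower bound we need an ordering in which $|\hat Z|^2$ is usually close to $w$. We first find a direction in which $u$ varies slowly. In the next lemma $\chi$ is chosen uniformly at random.

\begin{lem}\label{Lpsi}
Let $q\to\infty$ with $\Lq=O(1)$. There are characters $\psi$ modulo $q$, of order tending to infinity, such that $u(\chi\psi)-u(\chi)\to0$ in probability. If $q$ runs through primes, then $u(\chi)\to U$ in distribution.
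\end{lem}

\begin{proof}
Fix a large $P$ and take $x=\ell^4$ in \eqref{bform}. Apart from a proportion $O(1/\log P)$ of the characters, $\iota$ has no prime power divisor exceeding $P$. For the remaining characters $\chi^*(p)=\chi(p)$ when $p>P$. The terms $k>P$ then contribute $O(P^{-1/2})$ from proper prime powers, and a sum over primes whose mean square is $O((\log P)/P)$.

What is left is $\ell+\gamma_0+o(1)$ plus a linear combination of $O_P(1)$ values $\chi(a)$, with coefficients $O_P(1)$. Indeed, $\one_{d\mid\iota}$ is the mean of $\chi$ over $H_d$. Also, if $p^j\,\|\,q$, then $\chi^*(p)=\one_{p^j\mid\iota}\,\chi(a)$ for any $a\in G$ with $a\equiv p\bmod q/p^j$.

By the pigeonhole principle, a positive proportion of all $\psi$ lie within any fixed distance of $1$ at each of these $O_P(1)$ elements. Only $q^{o(1)}$ characters have order at most $P$. Letting $P\to\infty$ slowly gives the first assertion.

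If $q$ is prime, averaging \eqref{bform} gives $\bar b=\ell+\gamma_0+o(1)$. By orthogonality, $-\chi(-1)$ and the $\chi(p)$ with $p\leq P$ converge jointly in distribution to $\epsilon$ and the $\mathbb X_p$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T2}]
By \eqref{mom}, each fixed moment of $S$ is bounded. Testing the minimum in $\Gamma_q(\alpha)$ at the point $\Lq$ therefore gives $\Gamma_q(\alpha)\leq\Lq/2+O(1)$. So if $\Lq\to\infty$, the lower bound follows from Theorem \ref{T1}. Passing to a subsequence, we may assume that $\Lq=O(1)$. Then $u_+$ and $w$ have bounded moments, $\tau=O(1)$, and $\Av|u|=2\Av u_+\ll1$.

\smallskip
\noindent\textbf{Step 1}: a random function with a prescribed spectrum.
Fix a small $\eta>0$, and then a large integer $J$. Take $\psi$ from Lemma \ref{Lpsi}, and write $\psi(a)=e(\vartheta(a))$, where $e(x)=e^{2\pi ix}$. Conjugation either interchanges two cosets of $\langle\psi\rangle$ or reflects a coset. So we can choose progressions $\Pi_\nu=\{\chi_\nu\psi^j:0\leq j<J\}$ which, together with their conjugates, are disjoint and cover all but $o(n)$ characters.

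Put $w_\nu=(1-5\eta/\alpha)w(\chi_\nu)$ if $|u(\chi_\nu\psi^j)|\leq\eta^{-2}$ for all $-J\leq j<2J$, and $w_\nu=0$ otherwise. Let $\tilde w$ equal $w_\nu$ on $\Pi_\nu$ and its conjugate, and $0$ elsewhere. By Lemma \ref{Lpsi}, $u$ varies by $o(1)$ on almost all of these extended progressions. Hence, for large $q$,
\begin{equation}\label{wt}
\begin{gathered}
\Av\tilde w=\alpha-5\eta+O(\eta^2),\qquad\Av\tilde w^2=\Av w^2+O(\eta),\\
\Av u\tilde w=\Av uw+O(\eta),\qquad\Av|u|\sqrt{\tilde w}\ll1.
\end{gathered}
\end{equation}

Let $\theta_\nu$ be uniform on $[0,1]$ and $\zeta_\nu$ uniform on $\mathcal I=[2\eta,\alpha-2\eta]$, all independent. Define a real function $f_0$ by
$$\hat f_0(\chi_\nu\psi^j)=\sqrt{w_\nu}\,e(\theta_\nu+j\zeta_\nu)\qquad(0\leq j<J),$$
with conjugate values at the conjugate characters and $0$ elsewhere. Then $|\hat f_0|^2=\tilde w$ and $\E f_0(a)=0$. Moreover
$$\E f_0(a)^2=\frac2n\sum_\nu w_\nu\,\E\Big|\sum_{0\leq j<J}e\big(j(\zeta_\nu-\vartheta(a))\big)\Big|^2\leq\frac{\Av\tilde w}{|\mathcal I|}\leq1-\frac\eta2.$$

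\smallskip
\noindent\textbf{Step 2}: restriction to $r$ classes.
Let $\omega_0(x)=\sum_jc_je(jx)$ be smooth, with values in $[0,1]$, equal to $1$ on $\mathcal I$, and supported in $[\eta,\alpha-\eta]$ modulo $1$. Put $\omega=\omega_0\circ\vartheta$. The order of $\psi$ tends to infinity, so the support of $\omega$ lies in some set $A$ of size $r$. We have
$$\widehat{\omega f_0}(\chi)=\sum_jc_j\hat f_0(\chi\psi^j),\qquad\sum_jc_je(j\zeta_\nu)=1.$$

It follows that $D(\chi)=|\widehat{\omega f_0}(\chi)-\hat f_0(\chi)|$ is always $O_\eta(1)$. It is $O_\eta(1/k)$ at a point of a progression, or of its conjugate, which is at distance at least $k\geq1$ from both ends. It is $O_\eta(1/J)$ if $|u(\chi)|>\eta^{-2}$, since then $\hat f_0(\chi\psi^j)=0$ for $|j|\leq J$. We may therefore fix $J$ so that, for all large $q$ and every value of $f_0$,
\begin{equation}\label{Dsmall}
\Av(1+|u|)(D+D^4)\leq\eta^{10}.
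\end{equation}

Put $f=\omega f_0+\sigma g'$. Here $g'$ is an independent standard normal vector on $A$, and $\sigma(a)^2=1-\omega(a)^2\E f_0(a)^2\in[\eta/2,1]$. Each $f(a)$ with $a\in A$ has variance $1$. By \eqref{wt}, \eqref{Dsmall} and Parseval's identity, $\sum_{a\in A}\sigma(a)^2\ll\eta n$. So each $\widehat{\sigma g'}(\chi)$ is Gaussian with variance $O(\eta)$.

\smallskip
\noindent\textbf{Step 3}: comparison with the order statistics.
In this step constants may depend on $\eta$ and $J$. The function $f_0$ is a sum of $O(n)$ independent centred vectors, one for each $\nu$. They lie in mutually orthogonal subspaces, and their coordinates are $O(n^{-1/2})$. The Berry--Esseen theorem gives $\E N_f(x)=r\Phi(x)+O(\sqrt n)$.

Given $f_0$, the variance of $N_f(x)$ is at most $n$, and its mean is
$$\mathcal G(f_0)=\sum_{a\in A}\Phi\Big(\frac{x-\omega(a)f_0(a)}{\sigma(a)}\Big).$$
Here $\|\nabla\mathcal G\|^2\ll n$, and $\nabla^2\mathcal G$ has bounded operator norm. Resampling the $\nu$-th vector changes $\mathcal G$ by $O(1+\|P_\nu\nabla\mathcal G\|)$, where $P_\nu$ is the projection on the $\nu$-th subspace. So the Efron--Stein inequality gives $\operatorname{Var}N_f(x)\ll n$, uniformly in $x$.

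List $A$ in decreasing order of $f$, place the order statistics $Z$ of an independent sample on $A$ in that order, and put $h=Z-f$. With probability $1-o(1)$ we have $\|f\|_\infty+\|Z\|_\infty\ll\sqrt\ell$, by Hoeffding's inequality. By \eqref{W1}, with probability at least $0.9$ we then have $\|h\|_1\ll\sqrt{n\ell}$ and $\|h\|^2\ll\ell\sqrt n$. On this event
\begin{equation}\label{hsmall}
\max_\chi|\hat h|\ll\sqrt\ell,\qquad\Av|\hat h|^2\ll\ell/\sqrt n.
\end{equation}

\smallskip
\noindent\textbf{Step 4}: conclusion.
We have
$$\big||\hat Z|-\sqrt{\tilde w}\,\big|\leq D+|\widehat{\sigma g'}|+|\hat h|.$$
Use \eqref{wt}, \eqref{Dsmall} and \eqref{hsmall}, and apply Markov's inequality to the terms containing $\widehat{\sigma g'}$. With probability at least $1/2$ we get
\begin{equation}\label{good}
\Av\Psi_\chi^*(|\hat Z|^2)=\Av\Psi_\chi^*(w)+O(\sqrt\eta),\qquad\Av e^{4|\hat Z|}\ll_{\eta,J}1.
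\end{equation}
Fix a value of $f$, and hence an ordering of $A$, for which \eqref{good} holds with probability at least $1/2$ over $Z$.

For each such $Z$, apply Jensen's inequality to the mean over $g$ in \eqref{prod}, and use the lower bounds of Lemma \ref{Ledge}. By the Cauchy--Schwarz inequality and the second part of \eqref{good}, the irregular characters contribute $o(n)$ to the lower bound for $\ell\sum\E_g\Xi_\chi$, and also to $\sum\Psi_\chi^*$. The error terms at the regular characters contribute $o(n)$ as well. So \eqref{psistar}, \eqref{value} and \eqref{good} give
$$\ell\log(2\,r!\,\delta)\geq r\Gamma_q(\alpha)-O(\sqrt\eta\,n)-o(n).$$
Since $\eta$ is arbitrary and $\Gamma_q(\alpha)\geq\alpha_0/4$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
For prime $q$ the moments of $u$ are bounded, and $u\to U$ in distribution by Lemma \ref{Lpsi}. Hence $\Av(u-\tau)_+^2\to\E(U-\tau)_+^2$, locally uniformly in $\tau$. The minimizing values of $\tau$ are bounded, so $\Gamma_q(r/\phi(q))\to\Gamma(\alpha)$, where $\alpha$ is the limit in the statement. Theorem \ref{T2} now gives $M_r(q)\sim\Gamma(\alpha)r/\log q$. This exceeds $\log2$ for large $q$, and then $\log(1+r!\Delta_r(q))=M_r(q)$.
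\end{proof}

\begin{thebibliography}{BLM}

\bibitem[Ba]{Ba} K. Ball, \emph{Volumes of sections of cubes and related problems}, in: Geometric aspects of functional analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem[BR]{BR} A. Barvinok and M. Rudelson, \emph{A quick estimate for the volume of a polyhedron}, arXiv:2112.06322.

\bibitem[BLM]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem[FeM]{FeM} A. Feuerverger and G. Martin, \emph{Biases in the Shanks--R\'enyi prime number race}, Experiment. Math. 9 (2000), 535--570.

\bibitem[FiM]{FiM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. 676 (2013), 121--212.

\bibitem[FHL]{FHL} K. Ford, A. J. Harper and Y. Lamzouri, \emph{Extreme biases in prime number races with many contestants}, Math. Ann. 374 (2019), 517--551.

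\bibitem[GS]{GS} A. Granville and K. Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, arXiv:math/0501232.

\bibitem[HL]{HL} A. J. Harper and Y. Lamzouri, \emph{Orderings of weakly correlated random variables, and prime number races with many contestants}, Probab. Theory Related Fields 170 (2018), 961--1010.

\bibitem[Hi]{Hi} T. Hilberdink, \emph{An arithmetical mapping and applications to $\Omega$-results for the Riemann zeta function}, Acta Arith. 139 (2009), 341--367.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Ka]{Ka} J.-P. Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires}, Bull. London Math. Soc. 12 (1980), 321--342.

\bibitem[La1]{La1} Y. Lamzouri, \emph{Prime number races with three or more competitors}, Math. Ann. 356 (2013), 1117--1162. Numbering as in arXiv:1101.0836.

\bibitem[La2]{La2} Y. Lamzouri, \emph{The Shanks--R\'enyi prime number race with many contestants}, Math. Res. Lett. 19 (2012), 649--666.

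\bibitem[LL]{LL} Y. Lamzouri and A. Languasco, \emph{Small values of $|L'/L(1,\chi)|$}, arXiv:2005.10714.

\bibitem[RS]{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\bibitem[Ya]{Ya} D. Yang, \emph{Omega theorems for logarithmic derivatives of zeta and $L$-functions}, arXiv:2311.16371.

\end{thebibliography}

\end{document}
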